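# Separating Transitivity from Homophily in Autoregressive Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study autoregressive networks with dependent edges in which every pair of nodes has its own unknown probabilities of forming and dissolving an edge. These probabilities absorb any time-invariant homophily. The problem is to decide, from one observed network sequence, whether common neighbours also cause edges to form. We determine how many snapshots this takes and how accurate the answer can be. With three snapshots, a process with triadic closure can have exactly the same law as a mixture of processes with independent edges, however large the network is. With $n+1\ge4$ snapshots, the root of an explicit monotone equation estimates the strength of triadic closure at the minimax rate. The rate is $(np)^{-1/2}$ for dense networks on $p$ nodes, and we determine it for every graph of potential ties. No stationarity or mixing is assumed. The same statistic gives a rate-optimal test when each pair responds to common neighbours through its own unknown increasing function. For general dependence, acting on both formation and dissolution, we obtain finite-sample confidence sets and error bounds that also leave the pair-specific parameters unrestricted.

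## 1 Introduction

Two people with many friends in common tend to become friends. The common friends may bring them together, which is called transitivity or triadic closure. Alternatively the two may resemble each other in unrecorded ways that also explain the common friends, which is called homophily. Under the first mechanism an intervention on some edges spreads to others, and under the second it does not. One snapshot cannot separate the two, since suitable pair-specific propensities explain any graph. The AR(1) network model of Jiang, Li and Yao (2023) gives each pair its own formation and dissolution probabilities, and so accommodates arbitrary homophily. Its edges are independent, however. That paper closes by naming dependent edges, with transitivity and homophily, as the direction to pursue.

In this paper we add dependence between edges and keep all the pair-specific parameters. The main result concerns triadic closure. Suppose edges can only appear on an unknown graph with $\tau$ triangles, at most $\kappa$ of which share any one edge. An absent edge forms with probability $\alpha_{i,j}\exp(\theta U_{i,j})$, where $\kappa U_{i,j}$ is the current number of common neighbours. A present edge dissolves with probability $\beta_{i,j}$. We show that the minimax mean squared error for $\theta$, based on snapshots at times $0,\dots,n$, is of order
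$$
1\quad\text{if } n\le2,\qquad\qquad \min\Big\{1,\frac{\kappa^2}{n\tau}\Big\}\quad\text{if } n\ge3 .
$$
When every pair is a potential tie, four snapshots thus give error of order $p^{-1/2}$, although there are $p(p-1)$ nuisance parameters and each pair is seen only four times.

The main difficulty is feedback. An edge changes the formation probabilities of adjacent edges, and through them its own future number of common neighbours. In a dense network this effect is small, but the variation that carries the information on $\theta$ can be just as small. We show that the feedback can be cancelled exactly by an observable term which does not involve the nuisance parameters. The corrected estimating equation is monotone for every data set, so no initial estimator is needed. Its analysis uses only three transitions at a time, and therefore does not depend on the long-run behaviour of the process.

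Two recent papers are closest to ours. Chang, Fang, Kolaczyk, MacDonald and Yao (2024) developed likelihood inference, without stationarity, for autoregressive networks with dependent edges. These are related to the temporal exponential random graph models of Hanneke, Fu and Xing (2010) and Krivitsky and Handcock (2014). Their transitivity model describes heterogeneity by $2p$ node parameters, and their theory requires $n$ to grow at least as a power of $p$. Dano, Graham and Sbai Sassi (2026), extending Graham (2016), allow unrestricted pair effects and use four snapshots. They work with a conditional likelihood in a logistic model, where the common-neighbour count also affects the retention of edges. They obtain consistency in a geometric example in which distant pairs never link. When all pair effects are bounded, they show that the probability of their conditioning event vanishes and consistent estimation fails. Their model and ours are not nested. To our knowledge, ours is the first estimator of transitivity shown to be consistent in dense networks with pair-specific effects and fixed $n$, and no minimax rate was known for this problem. See also Gao and Niu (2026) on identification, and Jiang, Yao and Yu (2026) on node heterogeneity and homophily.

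We borrow several ideas from panel data analysis. Comparing binary paths with equal transition counts goes back to Cox (1958) and Chamberlain (1985). Dividing out a known factor to remove a multiplicative effect is due to Chamberlain (1992) and Wooldridge (1997); Al-Sadoon, Li and Pesaran (2017) treat a binary model of this kind. Bonhomme, Dano and Graham (2025) characterize the moment conditions that are robust to feedback, and the one in Section 2 is of their type. Honoré and Weidner (2020) showed that dynamic logit models have no moment conditions free of fixed effects with only two transitions. These results concern independent units, whereas here the units interact and only one network is observed.

The contributions are as follows. (i) We construct an estimator of triadic closure from four or more snapshots, with a finite-sample error bound that also covers unknown pair-specific response functions (Theorem 2). (ii) We prove that three snapshots do not suffice, by an exact equality of laws, and we find the minimax rates of estimation and testing for every $n$ (Theorems 3 and 4). (iii) For general dependence in both formation and dissolution, we give an error bound and confidence sets that need no restriction on the pair-specific parameters (Theorem 1 and Proposition 2).

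Section 2 treats the general model. Section 3 treats triadic closure and contains the main result, Theorem 4. The proofs are in the Appendix.

## 2 Autoregressive network models with dependent edges

### 2.1 Models

Let $\mathbf X_t=(X^t_{i,j})$, $t=0,\dots,n$, be the adjacency matrices of undirected networks on $p$ nodes without self-loops. We call an unordered pair $e=(i,j)$ a dyad. Let $\mathcal J$ be the set of dyads that may carry an edge, and let $\mathcal F_t$ be the $\sigma$-algebra generated by $\mathbf X_0,\dots,\mathbf X_t$.

**Definition 1.** In an AR(1) network with dependent edges, the variables $X_e^{t+1}$, $e\in\mathcal J$, are independent given $\mathcal F_t$, and
$$
P(X_e^{t+1}=1\mid\mathcal F_t)=\alpha_e\phi_e^t(\theta)\ \text{ if }X_e^t=0,\qquad
P(X_e^{t+1}=0\mid\mathcal F_t)=\beta_e\psi_e^t(\theta)\ \text{ if }X_e^t=1. \tag{2.1}
$$
Here $\alpha_e,\beta_e\ge0$ are unknown constants. The factors $\phi_e^t(\theta)$ and $\psi_e^t(\theta)$ are known positive functions of $\theta$ and $\mathbf X_t$ that do not involve $X_e^t$.

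The initial network is arbitrary. The case $\phi=\psi=1$ is the homogeneous model of Jiang, Li and Yao (2023). The transitivity model of Chang et al. (2024) has the form (2.1) with $\alpha_{i,j}=\xi_i\xi_j$ and $\beta_{i,j}=\eta_i\eta_j$.

### 2.2 Removing the dyad parameters

A dyad that changes state twice in a row makes one formation and one dissolution, whatever its starting state. For a candidate value $\vartheta$ and $0\le t\le n-2$, put
$$
W_e^t(\vartheta)=\frac{(1-X_e^t)X_e^{t+1}(1-X_e^{t+2})}{\phi_e^t(\vartheta)\,\psi_e^{t+1}(\vartheta)}
+\frac{X_e^t(1-X_e^{t+1})X_e^{t+2}}{\psi_e^t(\vartheta)\,\phi_e^{t+1}(\vartheta)} .
$$

**Proposition 1.** *Under (2.1), $E\{W_e^t(\theta)\mid\mathcal F_t\}=\alpha_e\beta_e$.*

The right side depends on neither time nor the state of the network. Hence $W_e^t(\theta)-W_e^{t+1}(\theta)$, which uses four snapshots, has conditional mean zero for all values of the dyad parameters.

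### 2.3 Estimation

We consider log-linear factors.

**C1.** $\phi_e^t(\vartheta)=\exp(\vartheta^\top\mathbf F_e^t)$ and $\psi_e^t(\vartheta)=\exp(\vartheta^\top\mathbf G_e^t)$, and $\theta\in[-K,K]^q$. The entries of $\mathbf F_e^t$ and $\mathbf G_e^t$ are polynomials of degree at most $K$ in the entries of $\mathbf X_t$, bounded in absolute value by $K$.

Normalized degrees and subgraph counts satisfy C1. Let $n\ge4$ and $m=n-2$, and define
$$
\mathbf S_e^t=(1-X_e^t)(\mathbf F_e^t+\mathbf G_e^{t+1})+X_e^t(\mathbf G_e^t+\mathbf F_e^{t+1}),
$$
$$
\Phi(\vartheta)=\sum_{e}\sum_{t=1}^{m-1}(\mathbf S_e^t-\mathbf S_e^0)\{W_e^t(\vartheta)-W_e^{t+1}(\vartheta)\}.
$$
Let $\widetilde\theta$ minimize $\|\Phi(\vartheta)\|$ over $[-K,K]^q$. Its error is governed by the quadratic variation and the net displacement of the statistics,
$$
\mathbf Q=\sum_e\alpha_e\beta_e\sum_{t=1}^m(\mathbf S_e^t-\mathbf S_e^{t-1})(\mathbf S_e^t-\mathbf S_e^{t-1})^\top,\qquad
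\Delta=\sum_e\alpha_e\beta_e\|\mathbf S_e^m-\mathbf S_e^0\|^2 .
$$

**Theorem 1.** *Let C1 hold. There is a constant $C$, depending only on $K$ and $q$, such that for any $\eta\in(0,1)$,*
$$
\{\lambda_{\min}(\mathbf Q)-C\Delta\}\,\|\widetilde\theta-\theta\|\le C\{E(\operatorname{tr}\mathbf Q+\Delta)/\eta\}^{1/2}
$$
*with probability at least $1-\eta$.*

The matrix $\mathbf Q$ accumulates over time, while $\Delta$ is at most a constant times $\sum_e\alpha_e\beta_e$. There is no bias term from the dyad parameters. Section 3.5 turns the bound into an explicit rate.

### 2.4 Model diagnostic check

Let $\mathcal T=\{0,3,6,\dots\}\cap[0,n-3]$. For $t\in\mathcal T$ choose $\mathcal F_t$-measurable weights $z_e^t$, small enough that all factors below are non-negative, and put
$$
L(\vartheta)=\prod_{t\in\mathcal T}\prod_e\big[1+z_e^t\{W_e^t(\vartheta)-W_e^{t+1}(\vartheta)\}\big].
$$

**Proposition 2.** *Under (2.1), $EL(\theta)=1$. Consequently $\{\vartheta:L(\vartheta)<1/\eta\}$ contains $\theta$ with probability at least $1-\eta$.*

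Condition C1 is not needed here. Taking $\phi=\psi=1$ gives a test of the independent-edge model that is valid for every $p$ and every $n\ge3$.

## 3 Autoregressive triadic closure models

### 3.1 Models

We now regard $\mathcal J$ as an unknown graph of potential ties. Let $\tau\ge1$ be its number of triangles and $\kappa_e$ the number that contain $e$. Thus $\sum_e\kappa_e=3\tau$. Let $\kappa\ge\max_e\kappa_e$ be a known constant, which only fixes the scale of
$$
U_e^t=\kappa^{-1}\sum_kX_{i,k}^tX_{j,k}^t\in[0,1],\qquad e=(i,j)\in\mathcal J .
$$

**Definition 2.** In an AR(1) triadic closure network, the variables $X_e^{t+1}$, $e\in\mathcal J$, are independent given $\mathcal F_t$. An absent edge $e$ forms with probability $a_e(U_e^t)$, and a present edge dissolves with probability $\beta_e$. The functions $a_e$ on $[0,1]$ and the constants $\beta_e$ are unknown.

Fix $l\in(0,1/8]$ and $K\ge1$. In this section, and in the proofs of its results, $c$ and $C$ denote positive constants that depend only on $l$ and $K$.

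**C2.** All $a_e(u)$ and $\beta_e$ lie in $[l,1-l]$. For some $-K\le\underline\theta\le\overline\theta\le K$,
$$
\underline\theta\le\frac{\log a_e(u)-\log a_e(v)}{u-v}\le\overline\theta\qquad\text{for all }e\in\mathcal J\text{ and }u\ne v .
$$

**C3.** The initial network is non-random and satisfies $\sum_e\kappa_eX_e^0\ge l\tau$.

Condition C3 only excludes a nearly empty start. The initial network may otherwise depend on the parameters in any way. The *log-linear model* is the case
$$
a_e(u)=\alpha_e\exp(\theta u), \tag{3.1}
$$
for which $\underline\theta=\overline\theta=\theta$. The edges are independent when $\theta=0$. We write
$$
r_n=\kappa/\sqrt{n\tau}.
$$
If $\mathcal J$ is complete and $\kappa=p-2$, then $r_n\asymp(np)^{-1/2}$. The same holds if $\mathcal J$ consists of disjoint cliques of any common size $s\ge3$ and $\kappa=s-2$. It also holds if $\kappa$ is bounded and $\tau\asymp p$.

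### 3.2 Estimation from four or more snapshots

#### 3.2.1 Why does it work?

Consider times $0,1,2,3$. Let $A_e$ and $B_e$ be the indicators that $(X_e^0,\dots,X_e^3)$ equals $(1,1,0,1)$ and $(1,0,1,1)$, respectively. On both paths an edge breaks and immediately re-forms. If the surrounding network were fixed in advance, the two paths would have probabilities
$$
\beta_e(1-\beta_e)a_e(U_e^2)\qquad\text{and}\qquad\beta_e(1-\beta_e)a_e(U_e^1).
$$
Under (3.1) their ratio is $\exp(\theta D_e)$, where $D_e=U_e^2-U_e^1$. This suggests regressing the choice of path on $D_e$.

However, $D_e$ depends on the path, because $X_e^1$ affects which adjacent edges form at time 2. The shift in the mean of $D_e$ can be of order $\kappa_e/\kappa^2$. This is also the order of the conditional variance of $D_e$, so the shift cannot be ignored.

The shift has a simple form. Put $\gamma_g=E(X_g^2\mid\mathbf X_1)$ for $g\in\mathcal J$. For a triangle $ijk$ of $\mathcal J$ and $e=(i,j)$, let $1+\lambda_{e,k}$ be the value of $\gamma_{i,k}\gamma_{j,k}$ at $X_e^1=1$ divided by its value at $X_e^1=0$. If $X_{i,k}^1=X_{j,k}^1$, neither factor depends on $X^1_e$, and $\lambda_{e,k}=0$. Otherwise exactly one of the two dyads is absent, and $e$ supplies it with one more common neighbour. By C2,
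$$
\exp(\underline\theta/\kappa)\le1+\lambda_{e,k}\le\exp(\overline\theta/\kappa)\qquad\text{if }X_{i,k}^1\ne X_{j,k}^1 . \tag{3.2}
$$
Define
$$
H_e^\circ=\kappa^{-1}\sum_k\lambda_{e,k}X_{i,k}^2X_{j,k}^2,\qquad
\Psi_0^\circ=\sum_e\Big\{A_eD_e\frac{a_e(U_e^1)}{a_e(U_e^2)}-B_e(D_e+H_e^\circ)\Big\}.
$$
Given the rest of $\mathbf X_1$, the mean of $D_e+H_e^\circ$ when $X_e^1=0$ equals the mean of $D_e$ when $X_e^1=1$. This cancels the feedback.

**Proposition 3.** *Under C2, $E(\Psi_0^\circ\mid\mathcal F_0)=0$.*

Under (3.1) both bounds in (3.2) are equalities. Then $\Psi_0^\circ$ depends on the unknown parameters only through $\theta$.

#### 3.2.2 Estimating the strength of triadic closure

Put
$$
H_e=\kappa^{-1}\sum_kX_{i,k}^2X_{j,k}^2\,I(X_{i,k}^1\ne X_{j,k}^1).
$$
Let $A_e^t,B_e^t,D_e^t,H_e^t$ and $\Psi_t^\circ$ denote the quantities above computed from times $t,\dots,t+3$. Define
$$
\Psi(\vartheta)=\sum_{t\in\mathcal T}\sum_e\Big[A_e^tD_e^t\exp(-\vartheta D_e^t)-B_e^t\big\{D_e^t+(\exp(\vartheta/\kappa)-1)H_e^t\big\}\Big]. \tag{3.3}
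$$
This function is continuous and non-increasing. Let $\widehat\theta$ minimize $|\Psi(\vartheta)|$ over $[-K,K]$. It can be found by bisection, and it does not require knowledge of $\mathcal J$.

**Theorem 2.** *Let C2 and C3 hold and $n\ge3$. Then*
$$
E\big\{\operatorname{dist}(\widehat\theta,[\underline\theta,\overline\theta])^2\big\}\le Cr_n^2 .
$$
*In particular, $E(\widehat\theta-\theta)^2\le Cr_n^2$ in the log-linear model.*

**Remark 1.** The interaction need not be weak. For example, take $\mathcal J$ complete, $\alpha_e=0.01$, $\beta_e=0.03$ and $\theta=4$. The mean-field recursion $x\mapsto0.97x+0.01(1-x)\exp(4x^2)$ for the edge density then has at least three fixed points. This is the kind of bistability studied by Grindrod, Higham and Parsons (2012), and Theorem 2 applies to it unchanged.

**Remark 2.** If $a_e$ is logistic, with a dyad-specific intercept and a common slope $\theta>0$, then C2 holds with $\underline\theta=l\theta$ and $\overline\theta=\theta$. So $\widehat\theta$ recovers the sign and the order of magnitude of the effect without knowing the link function.

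### 3.3 Inference with three snapshots

The fourth snapshot cannot be dispensed with.

**Theorem 3.** *There is an absolute constant $\theta_0\in(0,1/4]$ with the following property. For every $\mathcal J$, $\kappa$ and $\mathbf X_0$, and every $|\theta|\le\theta_0$, there are probability distributions $\Pi$ and $\Pi'$ for $(\alpha_e,\beta_e)_{e\in\mathcal J}$, supported on $([1/5,3/10]^2)^{\mathcal J}$, such that $(\mathbf X_1,\mathbf X_2)$ has the same law in these two cases:*

*(a) the dyad parameters are drawn from $\Pi$, and the network follows (3.1) with parameter $\theta$;*

*(b) the dyad parameters are drawn from $\Pi'$, and the network follows (3.1) with parameter $0$.*

The constant $\theta_0$ does not shrink as the network grows. Homophily alone therefore reproduces every statistical feature of three snapshots of a network with a fixed amount of transitivity.

### 3.4 Minimax rates

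Fix $\mathcal J$ and $\kappa$. Let $R_n=\inf\sup E(\check\theta-\theta)^2$. The infimum is over all estimators $\check\theta$ based on $\mathbf X_0,\dots,\mathbf X_n$, and the supremum is over all log-linear models satisfying C2 and C3.

For testing, the null hypothesis consists of the models satisfying C2 and C3 in which every $a_e$ is constant. The alternative consists of all models satisfying C2 and C3 with $\underline\theta\ge s$, where $0<s\le K$. Let $\epsilon_n(s)$ be the smallest achievable sum of the worst-case probabilities of the two kinds of error.

**Theorem 4.** *The following hold for every $\mathcal J$ with $\tau\ge1$.*

*(i) If $n\le2$, then $c\le R_n\le C$, and $\epsilon_n(s)=1$ for all $s\le\theta_0$.*

*(ii) If $n\ge3$, then*
$$
c\min(1,r_n^2)\le R_n\le C\min(1,r_n^2).
$$
*Moreover $\epsilon_n(s)\le Cr_n^2/s^2$, and $\epsilon_n(s)\ge1/2$ for $s\le c\min(1,r_n)$. The upper bounds are attained by $\widehat\theta$ and by the test that rejects when $\widehat\theta>s/2$.*

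**Remark 3.** When $\mathcal J$ is complete, the lower bounds in (ii) are proved using models in which all dyads have the same parameters. From four snapshots onwards, unrestricted dyad heterogeneity thus costs only a constant factor.

### 3.5 Inference when dissolution also depends on common neighbours

Let the formation and dissolution probabilities be $\alpha_e\exp(\theta_1U_e^t)$ and $\beta_e\exp(\theta_2U_e^t)$, with $\theta=(\theta_1,\theta_2)^\top\in[-K,K]^2$. Suppose both lie in $[l,1-l]$ for every $e\in\mathcal J$ and every value of $U_e^t$ in $[0,1]$. Condition C1 holds with $\mathbf F_e^t=(U_e^t,0)^\top$ and $\mathbf G_e^t=(0,U_e^t)^\top$, after increasing $K$ to 2 if necessary. Let $\Lambda\ge1$ satisfy
$$
E(U_e^t-U_e^s)^2\le\Lambda\kappa_e/\kappa^2\qquad\text{for all }e\in\mathcal J\text{ and }0\le s,t\le n. \tag{3.4}
$$

**Corollary 1.** *With probability at least $1-\eta-C\Lambda/n$,*
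$$
\|\widetilde\theta-\theta\|\le C(\Lambda/\eta)^{1/2}\,r_n .
$$
*Inequality (3.4) always holds with $\Lambda=\kappa$. It holds with $\Lambda=8/l$ if the process is stationary and $\max(|\theta_1|,|\theta_2|)\le l/2$.*

When $\Lambda$ is bounded, both effects are estimated at the rate $r_n$ provided $n\to\infty$. The growth of $n$ may be arbitrarily slow relative to $p$.

**A final remark.** The four-snapshot threshold is proved for transitivity acting on the formation of edges. When it also acts on dissolution, our confidence sets remain valid with four snapshots, but our error bound needs a longer series. Whether a fixed number of snapshots then suffices in dense networks, from an arbitrary start, remains open. So do consistent point estimation under a logistic link in dense networks and the limiting distribution of $\widehat\theta$.

## Appendix: Technical proofs

### A.1 Proofs of Propositions 1 and 2

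All factors are evaluated at $\theta$. Since $\phi_e^{t+1}$ and $\psi_e^{t+1}$ are $\mathcal F_{t+1}$-measurable,
$$
E(W_e^t\mid\mathcal F_{t+1})=\beta_e(1-X_e^t)X_e^{t+1}/\phi_e^t+\alpha_eX_e^t(1-X_e^{t+1})/\psi_e^t . \tag{A.1}
$$
Given $\mathcal F_t$, this has mean $\alpha_e\beta_e(1-X_e^t)+\alpha_e\beta_eX_e^t=\alpha_e\beta_e$. Proposition 1 follows.

Fix $t\in\mathcal T$. For $t\le s\le t+3$, let $M_e^s$ be the conditional mean, given $\mathcal F_s$, of the factor of $L(\theta)$ indexed by $(t,e)$. By (A.1), Proposition 1 and the definition of $W$, for $s>t$ the variable $M_e^s$ is a function of $X_e^s$ and of $\mathcal F_{s-1}$-measurable quantities. Conditional independence gives
$$
E\Big(\prod_eM_e^s\,\Big|\,\mathcal F_{s-1}\Big)=\prod_eM_e^{s-1}.
$$
Also $M_e^t=1$. Iterating over $s$ and then over $t$ gives $EL(\theta)=1$. Markov's inequality gives the coverage statement. ∎

### A.2 Proof of Theorem 1

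The following lemma is standard in the analysis of Bernoulli variables; see Privault (2008). We include its short proof.

Let $Y_g$ be finitely many independent Bernoulli variables, with variances $\sigma_g^2$, and put $\xi_g=Y_g-EY_g$. For a function $V$ of these variables, let $\partial_gV$ be its value at $Y_g=1$ minus its value at $Y_g=0$. Put $\operatorname{Inf}(V)=\sum_g\sigma_g^2E(\partial_gV)^2$.

**Lemma 1.** *(i) $\operatorname{Var}V\le\operatorname{Inf}(V)$. If $V$ is a polynomial of degree at most $K$, then $\operatorname{Inf}(V)\le K\operatorname{Var}V$.*

*(ii) Suppose that $V_e$ does not involve $Y_e$, for each $e$. Then $\sum_e\xi_eV_e$ has mean zero and*
$$
E\Big(\sum_e\xi_eV_e\Big)^2\le\sum_e\sigma_e^2\{EV_e^2+\operatorname{Inf}(V_e)\}.
$$

*Proof.* Expand $V$ in the orthogonal products $\prod_{g\in S}\xi_g$. The term indexed by $S$ contributes $|S|$ times as much to $\operatorname{Inf}(V)$ as to $\operatorname{Var}V$. This proves (i).

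For $e\ne g$, write $V_e=V'+\xi_g\partial_gV_e$ and $V_g=V''+\xi_e\partial_eV_g$. None of $V',V'',\partial_gV_e,\partial_eV_g$ involves $Y_e$ or $Y_g$. Hence
$$
E(\xi_e\xi_gV_eV_g)=\sigma_e^2\sigma_g^2E(\partial_gV_e\,\partial_eV_g).
$$
Summing over $e\neq g$ and using $2xy\le x^2+y^2$ proves (ii). ∎

In the rest of this subsection, $c$ and $C$ depend only on $K$ and $q$. Put $\delta=\theta-\vartheta$. Let $\overline\Phi(\vartheta)$ be $\Phi(\vartheta)$ with each $W_e^t(\vartheta)$ replaced by $\alpha_e\beta_e\exp(\delta^\top\mathbf S_e^t)$. Then $\overline\Phi(\theta)=0$.

**Step 1. A pathwise lower bound.** Let $b(x,y)=\exp(x)-\exp(y)-(x-y)\exp(y)$. For a fixed dyad put $x_t=\delta^\top\mathbf S_e^t$. Direct calculation gives
$$
(x_t-x_0)\{\exp(x_t)-\exp(x_{t+1})\}=b(x_t,x_{t+1})+b(x_0,x_t)-b(x_0,x_{t+1}).
$$
The sum over $0\le t<m$ equals $\sum_tb(x_t,x_{t+1})-b(x_0,x_m)$. The $x_t$ are bounded, so $b(x,y)$ lies between two constant multiples of $(x-y)^2$. Therefore
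$$
\delta^\top\overline\Phi(\vartheta)\ge c\{\lambda_{\min}(\mathbf Q)-C\Delta\}\|\delta\|^2 . \tag{A.2}
$$

**Step 2. The noise.** Put $Y_e^t=|X_e^{t+1}-X_e^t|$ and $\pi_e^t=E(Y_e^t\mid\mathcal F_t)$. Let
$$
\rho_e^t=(1-X_e^t)\beta_e\psi_e^{t+1}(\theta)+X_e^t\alpha_e\phi_e^{t+1}(\theta).
$$
Then $\pi_e^t\rho_e^t=\alpha_e\beta_e\exp(\theta^\top\mathbf S_e^t)$ and $Y_e^t\pi_e^{t+1}=Y_e^t\rho_e^t$. Also $W_e^t(\vartheta)=Y_e^tY_e^{t+1}\exp(-\vartheta^\top\mathbf S_e^t)$.

Let $\mathbf Z_e^t=\mathbf S_e^t-\mathbf S_e^{t-1}$ for $1\le t<m$, and let $\mathbf Z_e^m=\mathbf S_e^0-\mathbf S_e^{m-1}$. Summation by parts shows that $\Phi(\vartheta)-\overline\Phi(\vartheta)=\mathbf N(f)$ with $f(\mathbf s)=\exp(-\vartheta^\top\mathbf s)$, where
$$
\mathbf N(f)=\sum_e\sum_{t=1}^m\mathbf Z_e^tf(\mathbf S_e^t)\big\{Y_e^t(Y_e^{t+1}-\pi_e^{t+1})+\rho_e^t(Y_e^t-\pi_e^t)\big\}.
$$
Given $\mathcal F_t$, none of $\mathbf Z_e^t,\mathbf S_e^t,\rho_e^t$ involves $Y_e^t$. We claim that
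$$
E\|\mathbf N(f)\|^2\le CE(\operatorname{tr}\mathbf Q+\Delta) \tag{A.3}
$$
whenever $f$ is bounded by 1 and 1-Lipschitz on $[-2K,2K]^q$. Note that $\sum_{e,t}\alpha_e\beta_e\|\mathbf Z_e^t\|^2\le C(\operatorname{tr}\mathbf Q+\Delta)$.

The terms containing $Y_e^{t+1}-\pi_e^{t+1}$ are orthogonal. Each has second moment at most $E(\|\mathbf Z_e^t\|^2\pi_e^t\rho_e^t)\le C\alpha_e\beta_eE\|\mathbf Z_e^t\|^2$.

For the other terms, condition on $\mathcal F_t$ and apply Lemma 1(ii) to each coordinate $V_e$ of $\mathbf Z_e^tf(\mathbf S_e^t)\rho_e^t$. Let $\omega_e=\beta_e$ if $X_e^t=0$, and $\omega_e=\alpha_e$ otherwise. Then $|V_e|\le C\omega_e\|\mathbf Z_e^t\|$, and $V_e$ is a $C\omega_e$-Lipschitz function of $\mathbf S_e^t$. Moreover $\pi_e^t\omega_e^2\le C\alpha_e\beta_e$. By Lemma 1(i), and because $\mathbf S_e^{t-1}$ is $\mathcal F_t$-measurable,
$$
\operatorname{Inf}(V_e)\le C\omega_e^2\operatorname{tr}\operatorname{Var}(\mathbf S_e^t\mid\mathcal F_t)\le C\omega_e^2E(\|\mathbf S_e^t-\mathbf S_e^{t-1}\|^2\mid\mathcal F_t).
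$$
The sums for different $t$ are martingale differences, so (A.3) follows.

**Step 3. Conclusion.** Expand $\exp(-\vartheta^\top\mathbf s)=\sum_{\mathbf k}(-\vartheta)^{\mathbf k}\mathbf s^{\mathbf k}/\mathbf k!$ over multi-indices. The monomial $\mathbf s^{\mathbf k}$ has supremum and Lipschitz constant at most $C^{|\mathbf k|}$. By (A.3) and the triangle inequality in $L^2$,
$$
E\sup_\vartheta\|\Phi(\vartheta)-\overline\Phi(\vartheta)\|^2\le CE(\operatorname{tr}\mathbf Q+\Delta).
$$
Since $\|\Phi(\widetilde\theta)\|\le\|\Phi(\theta)\|$ and $\overline\Phi(\theta)=0$, we have $\|\overline\Phi(\widetilde\theta)\|\le2\sup_\vartheta\|\Phi(\vartheta)-\overline\Phi(\vartheta)\|$. Combine this with (A.2) and Markov's inequality. ∎

### A.3 Proof of Proposition 3

We prove a stronger statement, which is the key to Theorem 2. Throughout this subsection we condition on $\mathcal F_0$, and C3 is not used.

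Let $\mathcal E=\{e:X_e^0=1\}$ and $v_e=\kappa_e/\kappa^2\le1$. The conditional mean of $D_e$ is
$$
\overline D_e=E(D_e\mid\mathbf X_1)=\kappa^{-1}\sum_k(\gamma_{i,k}\gamma_{j,k}-X_{i,k}^1X_{j,k}^1).
$$
Let $d_e$ be its value at $X_e^1=1$. Thus $|d_e|\le1$, and $d_e$ does not involve $X_e^1$. Put
$$
\mathcal I_0=\sum_{e\in\mathcal E}(Ed_e^2+v_e),\qquad J_0=\sum_eA_eD_e^2 .
$$

**Lemma 2.** *Let C2 hold.*

*(i) $E\Psi_0^\circ=0$ and $E(\Psi_0^\circ)^2\le C\mathcal I_0$.*

*(ii) $J_0\ge c\,\mathcal I_0+N_0$, for an $\mathcal F_3$-measurable variable $N_0$ with $EN_0=0$ and $EN_0^2\le C\mathcal I_0$.*

*Proof.* Write $g\sim e$ if $g$ and $e$ are distinct sides of a triangle of $\mathcal J$, and let $e\triangle g$ be the third side. There are $2\kappa_e$ such $g$. Let $\partial_g^1$ and $\partial_g^2$ denote differences with respect to $X_g^1$ and $X_g^2$. Sums over $e$ run over $\mathcal E$, and sums over $g$ and $h$ run over $\mathcal J$.

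**Step 1. Preliminary bounds.** Each $a_h$ is $K$-Lipschitz, so
$$
|\partial_g^1\gamma_h|\le I(g=h)+K\kappa^{-1}I(g\sim h). \tag{A.4}
$$
It follows that $|\partial_g^1\overline D_e|$ and $|\partial_g^1d_e|$ are at most
$$
w_{eg}=C\kappa^{-1}\big[I(g\sim e)+\kappa^{-1}\#\{h:h\sim e,\ h\sim g\}\big].
$$
These numbers are symmetric in $e$ and $g$, and satisfy
$$
w_{eg}\le C/\kappa,\qquad\sum_gw_{eg}\le C\kappa_e/\kappa\le C,\qquad\sum_gw_{eg}^2\le Cv_e,\qquad w_{ee}\le Cv_e . \tag{A.5}
$$
In particular $|\overline D_e-d_e|\le Cv_e$.

Given $\mathbf X_1$, the variable $\kappa U_e^2$ is a sum of $\kappa_e$ independent Bernoulli variables with means in $[l^2,1-l]$. So $cv_e\le\operatorname{Var}(D_e\mid\mathbf X_1)\le v_e$. Hence
$$
E(D_e^2\mid\mathbf X_1)\le C(d_e^2+v_e),\qquad E(D_e^2\mid\mathbf X_1)\ge d_e^2+cv_e\ \text{ if }X_e^1=1. \tag{A.6}
$$
By (3.2), $|\lambda_{e,k}|\le C/\kappa$ and $|H_e^\circ|\le Cv_e$.

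**Step 2. Proof of (i).** Put $\pi_e=a_e(U_e^1)$ and $\xi_e=X_e^1-(1-\beta_e)$. Define
$$
\begin{aligned}
T_3&=\sum_e\big\{X_e^1(1-X_e^2)\pi_eD_e-(1-X_e^1)X_e^2(1-\beta_e)(D_e+H_e^\circ)\big\},\\
T_2&=\sum_e\pi_e\big\{\xi_eD_e-(1-X_e^1)(1-\beta_e)H_e^\circ\big\},\\
T_1&=\sum_e\xi_e\pi_ed_e .
\end{aligned}
$$
We show that each of $\Psi_0^\circ-T_3$, $T_3-T_2$, $T_2-T_1$ and $T_1$ has mean zero and second moment at most $C\mathcal I_0$.

*(a) The term $\Psi_0^\circ-T_3$.* Each summand of $\Psi_0^\circ$ is $X_e^3$ times an $\mathcal F_2$-measurable variable bounded by $C(|D_e|+v_e)$. Also $T_3=E(\Psi_0^\circ\mid\mathcal F_2)$. Conditional independence and (A.6) give the claim.

*(b) The term $T_3-T_2$.* Replacing $X_e^2$ by $\gamma_e$ in the $e$th summand of $T_3$ gives the $e$th summand of $T_2$. Hence $T_3-T_2=\sum_e(X_e^2-\gamma_e)V_e$, where
$$
V_e=-X_e^1\pi_eD_e-(1-X_e^1)(1-\beta_e)(D_e+H_e^\circ).
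$$
This does not involve $X_e^2$. It satisfies $|V_e|\le C(|D_e|+v_e)$ and $|\partial_g^2V_e|\le C\kappa^{-1}I(g\sim e)$. Apply Lemma 1(ii) given $\mathbf X_1$, and then (A.6).

*(c) The term $T_2-T_1$.* If $X_e^1=1$, then $E(D_e\mid\mathbf X_1)=d_e$. If $X_e^1=0$, then $E(D_e+H_e^\circ\mid\mathbf X_1)=d_e$, by the definition of $\lambda_{e,k}$. Hence $E(T_2\mid\mathbf X_1)=T_1$. By Lemma 1(i), $E(T_2-T_1)^2\le\sum_gE(\partial_g^2T_2)^2$. Here
$$
\kappa\,\partial_g^2T_2=\sum_{e\sim g}X^2_{e\triangle g}\{\xi_e\pi_e+O(1/\kappa)\}.
$$
Let $m_g\le2\kappa$ be the number of $e\in\mathcal E$ with $e\sim g$. We simplify this sum in three stages.

- The $O(1/\kappa)$ terms total at most $Cm_g/\kappa\le C\sqrt{m_g}$.
- The dyads $e\triangle g$ are distinct. So replacing $X^2_{e\triangle g}$ by $\gamma_{e\triangle g}$ makes an error with second moment at most $m_g$.
- Replacing $\gamma_{e\triangle g}$ by its value $\gamma'_{e\triangle g}$ at $X_e^1=1$ makes an error of at most $Cm_g/\kappa$, by (A.4).

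What remains is $\sum_{e\sim g}\xi_eV_e'$ with $V_e'=\pi_e\gamma'_{e\triangle g}$. The variable $V_e'$ is bounded and does not involve $X_e^1$. By (A.4), $\sum_h(\partial_h^1V_e')^2\le C$. Lemma 1(ii) therefore bounds the second moment of the remaining sum by $Cm_g$. Altogether,
$$
E(T_2-T_1)^2\le C\kappa^{-2}\sum_gm_g=2C\sum_ev_e .
$$

*(d) The term $T_1$.* The variable $\pi_ed_e$ does not involve $X_e^1$, and $|\partial_g^1(\pi_ed_e)|\le Cw_{eg}$. Apply Lemma 1(ii) and (A.5).

This proves (i), and with it Proposition 3.

**Step 3. Proof of (ii).** Put
$$
J'=\sum_eX_e^1(1-X_e^2)D_e^2,\qquad J''=\sum_eX_e^1(d_e^2+v_e).
$$
By C2 and (A.6),
$$
E(J_0\mid\mathcal F_2)\ge lJ',\qquad E(J'\mid\mathbf X_1)\ge c'J'',\qquad EJ''\ge l\,\mathcal I_0,
$$
for a constant $c'>0$ depending only on $l$. Hence $J_0\ge l^2c'\mathcal I_0+N_0$, where
$$
N_0=\{J_0-E(J_0\mid\mathcal F_2)\}+l\{J'-E(J'\mid\mathbf X_1)\}+lc'(J''-EJ'').
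$$
Each of the three terms has mean zero. The first has second moment at most $\sum_eED_e^4\le C\mathcal I_0$.

For the second term,
$$
|\partial_g^2J'|\le I(g\in\mathcal E)D_g^2+\kappa^{-1}\sum_{e\sim g}(2|D_e|+\kappa^{-1}).
$$
The last sum has at most $2\kappa$ terms. The Cauchy–Schwarz inequality gives $\sum_g(\partial_g^2J')^2\le C\sum_e(D_e^2+v_e)$.

For the third term,
$$
|\partial_g^1J''|\le I(g\in\mathcal E)(d_g^2+v_g)+\sum_ew_{eg}(2|d_e|+w_{eg}).
$$
The Cauchy–Schwarz inequality with weights $w_{eg}$, together with (A.5), gives $\sum_g(\partial_g^1J'')^2\le C\sum_e(d_e^2+v_e)$.

Lemma 1(i) and (A.6) now bound the second moments of the last two terms by $C\mathcal I_0$. ∎

### A.4 Proof of Theorem 2

For $t\in\mathcal T$, let $\mathcal I_t,J_t,N_t$ be the quantities of Lemma 2 for times $t,\dots,t+3$, defined conditionally on $\mathcal F_t$. Let $\Psi^\circ,\mathcal I,J,N$ be the sums of $\Psi_t^\circ,\mathcal I_t,J_t,N_t$ over $\mathcal T$. Then $J\ge c_0\mathcal I+N$, where $c_0$ is the constant $c$ in Lemma 2(ii).

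**Step 1. A pathwise bound.** Consider one dyad in one window, and let $\overline\theta\le\vartheta\le K$. By C2, $D_ea_e(U_e^1)/a_e(U_e^2)=D_e\exp(-sD_e)$ for some $s\in[\underline\theta,\overline\theta]$. Since $|D_e|\le1$,
$$
D_e\exp(-\vartheta D_e)\le D_e\exp(-sD_e)-\exp(-K)(\vartheta-\overline\theta)D_e^2 .
$$
By (3.2), $\{\exp(\vartheta/\kappa)-1\}H_e\ge H_e^\circ$. Summing gives
$$
\Psi(\vartheta)\le\Psi^\circ-\exp(-K)(\vartheta-\overline\theta)J .
$$
In the same way, $\Psi(\vartheta)\ge\Psi^\circ+\exp(-K)(\underline\theta-\vartheta)J$ for $-K\le\vartheta\le\underline\theta$.

If $J>0$, then $\Psi$ is strictly decreasing. In that case $\widehat\theta>\overline\theta$ implies $\Psi(\widehat\theta)\ge0$, and $\widehat\theta<\underline\theta$ implies $\Psi(\widehat\theta)\le0$. Therefore
$$
\operatorname{dist}(\widehat\theta,[\underline\theta,\overline\theta])\le\exp(K)|\Psi^\circ|/J . \tag{A.7}
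$$

**Step 2. Combining the windows.** Fix $y>0$. For $t\in\mathcal T$ put $b_t=y+\sum_{s\in\mathcal T,\,s\le t}\mathcal I_s$, which is $\mathcal F_t$-measurable. By Lemma 2(i), the partial sums of $\Psi_t^\circ/b_t$ form a martingale. Its second moment is at most
$$
CE\sum_{t\in\mathcal T}\mathcal I_t/b_t^2\le C/y .
$$
By Abel summation, $Z_1=|\Psi^\circ|/(y+\mathcal I)$ is at most twice the largest absolute partial sum. Doob's inequality gives $EZ_1^2\le C/y$. The same argument gives $EZ_2^2\le C/y$ for $Z_2=|N|/(y+\mathcal I)$.

On the event $\{\mathcal I\ge y,\ Z_2\le c_0/4\}$ we have $J\ge c_0\mathcal I/2$, so the right side of (A.7) is at most $CZ_1$. The distance never exceeds $2K$. Hence
$$
E\{\operatorname{dist}(\widehat\theta,[\underline\theta,\overline\theta])^2\}\le C/y+CP(\mathcal I<y). \tag{A.8}
$$

**Step 3. The information is large.** Let $M=|\mathcal T|\ge n/5$, and take $y=Ml\tau/\kappa^2$. We have $\kappa^2\mathcal I_t\ge\sum_{e\in\mathcal J}\kappa_eX_e^t$. For $t=0$ this is at least $l\tau$, by C3. For $t>0$, given $\mathcal F_{t-1}$, the sum has mean at least $3l\tau$ and variance at most $\sum_e\kappa_e^2\le3\kappa\tau$.

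Thus $P(\mathcal I<y)=0$ if $M=1$. Otherwise Chebyshev's inequality for the sum of the centred terms gives
$$
P(\mathcal I<y)\le\frac{3(M-1)\kappa\tau}{\{2(M-1)l\tau\}^2}\le\frac{C\kappa}{n\tau}\le Cr_n^2 .
$$
Since $1/y\le Cr_n^2$, the theorem follows from (A.8). ∎

### A.5 Proof of Theorem 3

We write the law in case (a) as a signed mixture of independent-edge laws, and then show that all the weights are positive. Constants in this proof are absolute.

**Step 1. A signed mixture.** Consider a two-state chain with parameters $(\alpha,\beta)$ started at 0. Its four two-step paths have probabilities
$$
(1-\alpha)^2,\qquad(1-\alpha)\alpha,\qquad\alpha\beta,\qquad\alpha(1-\beta).
$$
These polynomials are linearly independent, and so are the four for a chain started at 1. For points $(\alpha^z,\beta^z)$, $z=1,\dots,4$, let $\mathbf M_x(z,y)$ be the probability of the path $y\in\{0,1\}^2$ from the state $x$. The determinants of $\mathbf M_0$ and $\mathbf M_1$ are non-zero polynomials in the eight coordinates. We may therefore fix four points in $[1/5,3/10]^2$ for which both matrices are invertible. Write $\mathbf M_e$ for $\mathbf M_x$ with $x=X_e^0$.

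Under $\Pi$, let the dyads choose among the four points independently and uniformly. Write $y_e=(y_e^1,y_e^2)$ for a value of $(X_e^1,X_e^2)$, and let $U_e(y)=\kappa^{-1}\sum_ky_{i,k}^1y_{j,k}^1$. The likelihood is a product over dyads. The factor for $e$ involves only the parameters of $e$, and it is affine in $\exp\{\theta U_e(y)\}$. So the law in case (a) is
$$
Q(y)=\prod_e\overline\pi_e(y_e)\big[1+f_e(y_e)\{\exp(\theta U_e(y))-1\}\big],
$$
where, for $|\theta|\le1/4$,
$$
\overline\pi_e\ge1/64,\qquad|f_e|\le64,\qquad\overline\pi_e(\cdot)=\tfrac14\sum_z\mathbf M_e(z,\cdot)+O(|\theta|).
$$
For $z=(z_e)\in\{1,\dots,4\}^{\mathcal J}$ define
$$
\mu(z)=\sum_yQ(y)\prod_e\mathbf M_e^{-1}(y_e,z_e).
$$
Then $\sum_z\mu(z)\prod_e\mathbf M_e(z_e,y_e)=Q(y)$. Summing over $y$ gives $\sum_z\mu(z)=1$. It suffices to show that $\mu(z)>0$ for all $z$, since we can then take $\Pi'=\mu$.

**Step 2. Expansion over triangles.** Fix $z$. For small $|\theta|$,
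$$
s_e=\sum_{y_e}\overline\pi_e(y_e)\mathbf M_e^{-1}(y_e,z_e)=\tfrac14+O(|\theta|)\ge\tfrac18 .
$$
Thus $\nu_e(y_e)=\overline\pi_e(y_e)\mathbf M_e^{-1}(y_e,z_e)/s_e$ is a signed measure with total mass one and total variation at most $C$. Let $\langle\cdot\rangle$ denote integration against $\prod_e\nu_e$. Then $\mu(z)=Z\prod_es_e$, where
$$
Z=\Big\langle\prod_e\big[1+f_e(y_e)\{\exp(\theta U_e(y))-1\}\big]\Big\rangle .
$$

A *marked triangle* is a pair $(e,k)$, with $e=(i,j)$, such that $ijk$ is a triangle of $\mathcal J$. Put $\lambda=\exp(\theta/\kappa)-1$. Then $\exp(\theta U_e(y))=\prod_k(1+\lambda y_{i,k}^1y_{j,k}^1)$. Expanding all products gives $Z=\sum_\Gamma w(\Gamma)$, where $\Gamma$ runs over all sets of marked triangles and
$$
w(\Gamma)=\lambda^{|\Gamma|}\Big\langle\prod_{e:\,(e,k)\in\Gamma\text{ for some }k}f_e(y_e)\prod_{(e,k)\in\Gamma}y_{i,k}^1y_{j,k}^1\Big\rangle .
$$
The integrand involves at most $3|\Gamma|$ dyads, and the other $\nu_e$ integrate to one. Hence $|w(\Gamma)|\le\varepsilon^{|\Gamma|}$ with $\varepsilon=C|\theta|/\kappa$.

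Call two marked triangles adjacent if they share a side. Each is adjacent to at most $D=9\kappa$ marked triangles, itself included. The weight $w$ is multiplicative over the connected components of $\Gamma$. Choose $\theta_0$ so small that $12D\varepsilon\le1/2$ whenever $|\theta|\le\theta_0$. This choice does not depend on $\kappa$ or $\mathcal J$.

**Step 3. Positivity.** We use the inductive argument for polymer models (Kotecký and Preiss, 1986; Dobrushin, 1996). For a set $S$ of marked triangles put $Z(S)=\sum_{\Gamma\subseteq S}w(\Gamma)$, so that $Z(\emptyset)=1$. We prove by induction on $|S|$ that
$$
Z(S)\ge\exp(-1/D)\,Z(S\setminus\{v\})>0\qquad\text{for all }v\in S .
$$
Separating the component that contains $v$ gives
$$
Z(S)=Z(S\setminus\{v\})+\sum_{\Gamma\subseteq S\text{ connected},\ v\in\Gamma}w(\Gamma)\,Z(S\setminus\overline\Gamma).
$$
Here $\overline\Gamma$ is the set of marked triangles adjacent to a member of $\Gamma$, so $|\overline\Gamma|\le D|\Gamma|$. The induction hypothesis, applied repeatedly inside $S\setminus\{v\}$, gives
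$$
0<Z(S\setminus\overline\Gamma)\le\exp(|\Gamma|)Z(S\setminus\{v\})\le3^{|\Gamma|}Z(S\setminus\{v\}).
$$
At most $(4D)^{j-1}$ connected sets of size $j$ contain $v$. Indeed, a spanning tree is specified by one of at most $4^{j-1}$ rooted plane trees, and by one of at most $D$ choices for each vertex other than the root. Therefore
$$
\frac{Z(S)}{Z(S\setminus\{v\})}\ge1-\frac1{4D}\sum_{j\ge1}(12D\varepsilon)^j\ge1-\frac1{4D}\ge\exp(-1/D).
$$
This completes the induction. Hence $Z>0$ and $\mu(z)>0$. ∎

### A.6 Proof of Theorem 4

The bound $R_n\le K^2$ is attained by the estimator $0$.

For (i), start from $X_e^0=1$ for all $e\in\mathcal J$, and apply Theorem 3 with $\theta=\theta_0$. All the models in the two mixtures satisfy C2 and C3. The two mixtures give the data the same law. So the error probabilities of any test, averaged over $\Pi'$ and $\Pi$, sum to one. Likewise any estimator has mean squared error at least $\theta_0^2/4$ under one of the two mixtures. This proves (i).

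The upper bounds in (ii) follow from Theorem 2 and Markov's inequality.

For the lower bounds, put $u_e=\kappa_e/(4\kappa)$ and recall that $v_e=\kappa_e/\kappa^2$. For $0\le\theta\le1/4$, let $P_\theta$ be the log-linear model with
$$
a_e(u)=\tfrac12\exp\{\theta(u-u_e)\},\qquad\beta_e=\tfrac12 .
$$
It satisfies C2. Under $P_0$, the $X_e^t$ with $t\ge1$ are independent fair coins. Hence $E(U_e^t-u_e)^2\le v_e$ for $t\ge1$, and $\sum_ev_e=3\tau/\kappa^2$.

To choose the initial network, draw it by fair coins as well. By symmetry, $\sum_e\kappa_eX_e^0\ge3\tau/2$ with probability at least $1/2$. By Markov's inequality, $\sum_e(U_e^0-u_e)^2\le9\tau/\kappa^2$ with probability at least $2/3$. Fix an initial network with both properties. It satisfies C3.

The chain rule for the Kullback–Leibler divergence gives
$$
\mathrm{KL}(P_0\,\|\,P_\theta)\le C\theta^2\sum_{t=0}^{n-1}\sum_eE_0(U_e^t-u_e)^2\le C\theta^2/r_n^2 .
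$$
Take $\theta=c\min(1,r_n)$ with $c$ small. By Pinsker's inequality, $P_0$ and $P_\theta$ are within total variation distance $1/2$. Every test between them therefore has error probabilities summing to at least $1/2$, so $\epsilon_n(s)\ge1/2$ for $s\le\theta$. Applying this to the test $\{\check\theta>\theta/2\}$ gives $R_n\ge\theta^2/16$. ∎

### A.7 Proof of Corollary 1

Here $\mathbf S_e^t$ equals $(U_e^t,U_e^{t+1})^\top$ if $X_e^t=0$, and $(U_e^{t+1},U_e^t)^\top$ if $X_e^t=1$. Also $l^2\le\alpha_e\beta_e\le1$. By (3.4),
$$
E\operatorname{tr}\mathbf Q\le C\Lambda/r_n^2,\qquad E\Delta\le C\Lambda/(nr_n^2). \tag{A.9}
$$

We next bound $\mathbf Q$ from below. If $(X_e^t,X_e^{t+1})=(0,1)$, then $\mathbf S_e^{t+1}-\mathbf S_e^t=(U_e^{t+2}-U_e^t,0)^\top$. If $(X_e^t,X_e^{t+1})=(1,0)$, the two coordinates are interchanged.

Let $\kappa_e\ge1$. Given $\mathcal F_{t+1}$, the variable $\kappa U_e^{t+2}$ is a sum of independent Bernoulli variables, with variance at least $c\kappa_e$. Its fourth moment about any point is therefore at most $C$ times the square of its second moment about that point. By the Paley–Zygmund inequality, $(U_e^{t+2}-U_e^t)^2\ge cv_e$ with conditional probability at least $c$. Consequently
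$$
\zeta_t=\sum_e\kappa_e\,I\{X_e^t=0,\ X_e^{t+1}=1,\ (U_e^{t+2}-U_e^t)^2\ge cv_e\}
$$
lies in $[0,3\tau]$ and satisfies $E(\zeta_t\mid\mathcal F_{t-1})\ge c\tau$.

Sum over $t=1,4,7,\dots$ with $t\le n-3$. Chebyshev's inequality for martingale differences gives $\sum_t\zeta_t\ge cn\tau$ with probability at least $1-C/n$. The same holds for the pattern $(1,0)$. Thus $\lambda_{\min}(\mathbf Q)\ge c/r_n^2$ with probability at least $1-C/n$.

By (A.9) and Markov's inequality, the term $C\Delta$ in Theorem 1 is at most half of this lower bound, except with probability $C\Lambda/n$. Theorem 1 and (A.9) now give the error bound.

It remains to verify the two values of $\Lambda$. The first follows from $|U_e^t-U_e^s|\le\kappa_e/\kappa$.

For the second we use the standard Dobrushin contraction argument. Let $\mathcal P$ be the transition operator of the chain. For a function $V$ of the network, let $\ell(V)$ be the vector with entries $\max|\partial_gV|$. Switching $X_g^t$ changes $P(X_h^{t+1}=1\mid\mathcal F_t)$ by at most
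$$
\Gamma_{gh}=(1-2l)I(g=h)+\frac{l}{2\kappa}I(g\sim h).
$$
Coupling the dyads separately gives $\ell(\mathcal PV)\le\Gamma\ell(V)$ entrywise. The matrix $\Gamma$ is symmetric with row sums at most $1-l$, so $\|\ell(\mathcal PV)\|\le(1-l)\|\ell(V)\|$.

Under stationarity, the law of total variance and Lemma 1(i) give
$$
\operatorname{Var}V(\mathbf X_0)=\sum_{k\ge0}E\operatorname{Var}\{\mathcal P^kV(\mathbf X_1)\mid\mathbf X_0\}\le\sum_{k\ge0}(1-l)^{2k}\|\ell(V)\|^2\le\|\ell(V)\|^2/l .
$$
For $V=U_e$ we have $\|\ell(V)\|^2=2v_e$. Hence $E(U_e^t-U_e^s)^2\le4\operatorname{Var}(U_e^t)\le8v_e/l$. ∎
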